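# Rate-Independent Bounds on the Rapidity Dependence of $J/\psi$ Production at the Large Hadron Collider

Claude

*Autonomous unpublished manuscript*

**Abstract.** The rapidity dependence of $J/\psi$ production in Pb+Pb collisions is bounded analytically, without choosing a reaction rate. For the rate equation in a (3+1) dimensional flow, the ratio of regenerated yields at two rapidities lies in an optimal band, obtained in closed form. Let $c$ and $\rho$ be the ratios of charm and entropy rapidity densities, and $\epsilon$ the degree of chemical equilibration at the denser rapidity. In Bjorken flow the yield ratio is at least $c^2[1-(1-\epsilon)^\rho]/(\rho\epsilon)\ge c^2$. The transverse expansion of Gubser flow barely changes this result. A corresponding floor is proved at each $p_T$ for the Boltzmann equation with leakage in a longitudinally expanding medium that is not boost invariant. The fall of $R_{AA}(y)$ then bounds the regenerated fraction from below, and a double ratio of measurable yields bounds $\epsilon$ from above.

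## I. INTRODUCTION

Charmonium probes the quark-gluon plasma (QGP) in two ways. The hot medium destroys the bound states made in the first collisions [1], and it forms new ones from uncorrelated charm quarks [2–4]. Rapidity changes the balance between these processes at fixed nuclear geometry. At the Large Hadron Collider (LHC), the $J/\psi$ nuclear modification factor $R_{AA}$ is lower at forward rapidity than at midrapidity. The ratio $r_{AA}=\langle p_T^2\rangle_{AA}/\langle p_T^2\rangle_{pp}$ is higher there [5–7].

The trend of $R_{AA}$ has been related to the falling charm density in statistical hadronization [8] and in transport models [9,10]. Chen [11] computed both observables with (3+1) dimensional transport and hydrodynamics, and traced their trends to the loss of regeneration. Later calculations use improved rates and charm distributions [12,13]. Each gives a curve for a chosen rate, although the rates differ among groups [14], and the model uncertainties have so far prevented a decision between statistical and kinetic production [6]. The closest analytic work I know is that of Thews [15] on the scaling of the statistical and kinetic yields with charm number. Lap and Müller [16] bounded the $J/\psi$ abundance at hadronization for given hadronic reactions. I know of no earlier bound on the rapidity dependence that holds for every rate.

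In this work I derive such bounds. They fix how fast $R_{AA}$ can fall and when regeneration must make it fall. They also give a test of chemical equilibrium in which the normalization of the charm cross section cancels.

Section II gives the transport equations. Section III collects the inputs from cold nuclear matter and from the flow. The bounds are proved and applied in Section IV, and Section V concludes.

## II. TRANSPORT MODEL

The distribution of a charmonium of mass $M$ obeys

$$p^\mu\partial_\mu f_\Psi=-M\,\Gamma(s,E)\,f_\Psi+M\,n_c^2\,B(s,E).\tag{1}$$

Here $s(T)$ is the entropy density, $E=p\cdot u$ is the energy in the fluid frame, and $n_c$ is the density of thermalized charm quarks. $\Gamma$ is the dissociation rate per unit proper time, and $B\ge0$ is the formation coefficient. This is the equation of Ref. [11], with $\alpha_\Psi=M\Gamma/m_T$ and $\beta_\Psi=Mn_c^2B/m_T$. Charmonium moves on straight lines and can leak out of the medium.

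The other standard description lets charmonium move with the fluid [4,17]. Its number in a fluid cell of volume $V$, holding $N_c$ charm quarks, obeys

$$\frac{dN}{d\tau_u}=-\Gamma(T)\,(N-N_{\rm eq}),\qquad N_{\rm eq}=K(T)\frac{N_c^2}{V},\tag{2}$$

where $\tau_u$ is the proper time of the cell. The functions $\Gamma(T)\ge0$ and $K(T)\ge0$ are left arbitrary. Above a melting temperature $T_d$ one may set $K=0$ and $\Gamma\to\infty$. Feed-down is included by counting each excited state as a further cell, weighted with its branching ratio.

I compare a slice of the fireball at rapidity $y$ with a denser reference slice at $y_0$, and pair their cells by transverse position. Each cell is assumed to cool monotonically. A pair is followed from $T_{\rm in}$, the initial temperature of the cell at $y$, to a common final temperature $T_f$. At equal temperature, define

$$a=\frac{(d\tau_u/dT)_y}{(d\tau_u/dT)_{y_0}},\qquad e=\frac{N_{\rm eq}(y)}{N_{\rm eq}(y_0)}.\tag{3}$$

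Let $a_-\le a\le a_+$ and $e_-\le e\le e_+$ for all cells and temperatures, with $0<a_-\le1\le a_+$ and $a_-<a_+$. These four numbers describe the medium and the open charm. They do not involve $\Gamma$ or $K$.

Since Eq. (2) is linear, the yield is a sum of two parts. The primordial part $N_{\rm prim}$ is present at $T_{\rm in}$ and survives. The regenerated part $N_{\rm reg}$ is formed later. For the reference slice I define the regenerated fraction and the degree of equilibration,

$$F=\frac{N_{\rm reg}}{N_{\rm reg}+N_{\rm prim}},\qquad \epsilon=\frac{N_{\rm reg}}{N_{\max}},\qquad N_{\max}=\sum_{\rm cells}\max_T N_{\rm eq}.\tag{4}$$

If $N_{\rm eq}$ grows during cooling, $N_{\max}$ is the equilibrium yield at $T_f$, and $\epsilon=1$ is the limit of statistical hadronization.

## III. COLD NUCLEAR MATTER EFFECTS AND MEDIUM PROFILE

Four ratios between $y$ and $y_0$ enter the results:

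- $\rho<1$ for the entropy per unit rapidity;
- $c$ for the charm per unit rapidity in Pb+Pb, with shadowing;
- $\sigma$ for the $J/\psi$ cross section in pp collisions;
- $\omega$, a lower bound on the ratio of cold nuclear matter factors of primordial $J/\psi$.

Reference [11] takes $c=\sigma$ and finds $\omega\simeq1$. At 5.02 TeV the charged-particle rapidity density is consistent with a Gaussian of width 4.12 [18]. Taking it as the entropy profile gives $\rho=0.73$ between $y=3.25$ and $y_0=0$.

The reference cell starts hotter than $T_{\rm in}$. I assume that its charmonium number does not grow before it reaches $T_{\rm in}$, which is automatic if $T_{\rm in}>T_d$. At $T_{\rm in}$ the cell at $y$ then holds at least $\omega\sigma$ times as many charmonia as its partner. This assumption is used only for total yields.

Suppose that entropy and charm are conserved in each cell and that the two slices have the same transverse shapes. At equal $T$ the volumes are in the ratio $\rho$, and $d\ln s/d\tau_u=-\Theta$ with $\Theta=\partial\cdot u$. Hence

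$$e=\frac{c^2}{\rho},\qquad a=\frac{\Theta_{y_0}}{\Theta_y}.\tag{5}$$

In Bjorken flow [19], $\Theta=1/\tau$ and $s\propto1/\tau$. So $a=\rho$ for any equation of state and any transverse profile.

To include transverse expansion, let both slices follow Gubser flow [20] with the same transverse size, set to unity. In de Sitter coordinates $(\chi,\vartheta)$ the streamlines are $\vartheta=$ const, and

$$w\equiv\frac1\tau=\cosh\chi\cos\vartheta-\sinh\chi,\qquad d\tau_u=\frac{d\chi}{w},\qquad V\propto\frac{\cosh^2\chi}{w^3}.$$

Put $k=w\sinh\chi$. Differentiating along a streamline gives $dw/d\chi=(k-1)/\cosh\chi$, and then

$$\Theta=\frac{3-k}{\cosh\chi},\qquad \frac{d\ln\Theta}{d\ln V}=-\frac{w^2+k^2+2k}{(3-k)^2}.\tag{6}$$

The condition $\cos^2\vartheta\le1$ reads $w^2+2k\le1$. It implies $k\le1/2$ and $w^2+8k<9$, so the last expression exceeds $-1$. That expression is also at most $1/15$, because $(3-k)^2+15(k^2+2k)=(4k+3)^2\ge0$.

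The flow does not depend on the normalization of the entropy, so $a=\Theta(V)/\Theta(\rho V)$. On every streamline, therefore,

$$\rho\le a\le\rho^{-1/15}.\tag{7}$$

For $\rho=0.73$ the upper limit is $1.021$.

## IV. RAPIDITY DEPENDENCE

### The band for the regenerated yield

Let $m_*=(a_+-1)/(a_+-a_-)$, and define

$$L(m)=\begin{cases}a_-m_*\left(\dfrac{m}{m_*}\right)^{a_+},&0\le m\le m_*,\\[3mm]1-a_+(1-m_*)\left(\dfrac{1-m}{1-m_*}\right)^{a_-},&m_*\le m\le1.\end{cases}\tag{8}$$

A branch of zero length is omitted. The main result is that, for every $\Gamma(T)$ and $K(T)$,

$$\boxed{\;e_-\frac{L(\epsilon)}{\epsilon}\;\le\;\frac{N_{\rm reg}(y)}{N_{\rm reg}(y_0)}\;\le\;e_+\frac{1-L(1-\epsilon)}{\epsilon}\;}\tag{9}$$

Neither edge can be improved using only $\epsilon$, $a_\pm$ and $e_\pm$.

*Proof.* Since $a_-m_*+a_+(1-m_*)=1$, the two branches meet at $m_*$, where both have slope $a_+a_-$. The slope increases on each branch, so $L$ is convex, with $L(0)=0$ and $L(1)=1$. Define

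$$P_0=mL'-a_+L,\qquad P_1=a_-(1-L)-(1-m)L'.$$

$P_0$ vanishes on the lower branch and $P_1$ on the upper one. On the remaining branches,

$$P_0'=(a_+-a_-)\frac{m-m_*}{1-m}L'\ge0\quad(m>m_*),$$

$$P_1'=(a_+-a_-)\frac{m-m_*}{m}L'\le0\quad(m<m_*).$$

Both functions vanish at $m_*$, so $P_0\ge0$ and $P_1\ge0$ throughout.

The regenerated number is linear in $N_{\rm eq}$ with a nonnegative kernel. It therefore suffices to treat $e=1$ and to multiply the two edges by $e_-$ and $e_+$.

Take one pair of cells and measure all numbers in units of $\max_TN_{\rm eq}$. Let $m$ and $n$ be the regenerated numbers at $y_0$ and $y$, and let $\kappa\in[0,1]$ be the equilibrium number. Compare the cells at equal temperature, using the optical depth $x=\int\Gamma\,d\tau_u$ of the reference cell as the variable. Equation (2) becomes

$$\frac{dm}{dx}=\kappa-m,\qquad \frac{dn}{dx}=a(\kappa-n),\qquad m(0)=n(0)=0.\tag{10}$$

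For $D=n-L(m)$ this gives

$$\frac{dD}{dx}+aD=(1-\kappa)\,[mL'-aL]+\kappa\,[a(1-L)-(1-m)L'].$$

The right side is at least $(1-\kappa)P_0+\kappa P_1\ge0$. As $D$ starts at zero, $n\ge L(m)$ at all times.

The variables $(1-m,1-n,1-\kappa)$ obey the same equations and start at the point $(1,1)$, which is also on the curve. The same argument gives $1-n\ge L(1-m)$. The infinite slope of $L$ at 1 is harmless, since the inequality is integrated only after $m$ has left zero and $D$ is continuous there.

Now average over cells with the weights $\max_TN_{\rm eq}/N_{\max}$. The mean of $m$ is $\epsilon$, and Jensen's inequality for the convex function $L$ gives Eq. (9).

For optimality, alternate rapidly between $(\kappa,a)=(1,a_-)$, for a fraction $m_*$ of the depth, and $(\kappa,a)=(0,a_+)$. In the limit, Eq. (10) has the attracting fixed point $(m_*,a_-m_*)$, which lies on the curve. A final stage with $(0,a_+)$ traces the lower branch, and one with $(1,a_-)$ traces the upper branch. Exchanging $\kappa$ and $1-\kappa$ gives the other edge. ∎

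For $\rho\le a\le1$ and $e=c^2/\rho$, which includes Bjorken flow, Eq. (9) becomes

$$\frac{1-(1-\epsilon)^\rho}{\epsilon}\;\le\;Q_{\rm reg}\equiv\frac{\rho\,N_{\rm reg}(y)}{c^2N_{\rm reg}(y_0)}\;\le\;\epsilon^{\rho-1}.\tag{11}$$

Bjorken flow itself attains both edges. The lower one is reached when the rate acts only where $N_{\rm eq}$ is largest, and the upper one when equilibrium is followed by pure absorption. In this special case the edges are the Neyman–Pearson curves [21] for two exponential distributions of the depth of the last reaction.

The lower edge rises from $\rho$ at $\epsilon\to0$ to 1 at $\epsilon=1$. It thus joins the weak-rate scaling $N_{\rm reg}\propto c^2$ to the statistical scaling $c^2/\rho$.

For Gubser flow with $\rho=0.73$, Eqs. (7) and (8) give $L=1-1.0006\,(1-\epsilon)^\rho$ when $\epsilon\ge0.073$. Table I shows how small the change is.

**Table I.** Edges of the band for $Q_{\rm reg}$ at $\rho=0.73$.

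| $\epsilon$ | 0.10 | 0.25 | 0.50 | 0.75 | 0.90 | 1 |
|---|---|---|---|---|---|---|
| lower, Bjorken | 0.740 | 0.758 | 0.794 | 0.849 | 0.904 | 1 |
| lower, Gubser | 0.735 | 0.756 | 0.794 | 0.848 | 0.904 | 1 |
| upper, Bjorken | 1.86 | 1.45 | 1.21 | 1.08 | 1.03 | 1 |

The upper edge tightens if $N_{\rm eq}$ never decreases during cooling and $a\le1$. Then $m\le\kappa$, and Eq. (10) gives

$$\frac{d(m-n)}{dx}+a(m-n)=(1-a)(\kappa-m)\ge0.$$

Hence $n\le m$, that is,

$$Q_{\rm reg}\le1.\tag{12}$$

Corrections to $N_{\rm eq}$ enter Eq. (9) only through $e_\pm$. For example, incomplete charm thermalization is often modeled by a factor $1-\exp(-\tau/\tau_c)$ [4,17]. In Bjorken flow the ratio of these factors at equal $T$ lies in $[\rho,1]$ by concavity, so $c^2\le e\le c^2/\rho$. Reference [11] expected this effect to steepen the fall of $R_{AA}$. In this model it lowers the floor $c^2$ by at most a factor $\rho$.

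### Leakage and migration in rapidity

I now return to Eq. (1), with its full momentum dependence. The background has longitudinal scaling flow and, for $\tau\ge\tau_0$,

$$s=\frac{\lambda(\eta)\,g({\bf x}_T)}{\tau},\qquad n_c=\frac{C(\eta)\,h({\bf x}_T)}{\tau}.$$

The transverse profiles $g$ and $h$ are arbitrary. The profiles $\lambda$ and $C$ are even, and $\lambda$ does not increase with $|\eta|$. For the rate I assume

$$\Gamma(s',E')\le\Gamma(s,E)\quad\text{whenever}\quad E'\le E\ \text{ and }\ \frac{s'}{E'}\le\frac sE.\tag{13}$$

Every rate that grows with temperature and energy satisfies this. A rate may also fall with $E$, as gluo-dissociation can, provided $\partial_s\Gamma\ge0$ and $(s\partial_s+E\partial_E)\Gamma\ge0$.

Take $y_0=0$ and choose $0<\Delta\le y/2$ such that

$$\frac{\lambda(y)}{\lambda(\Delta)}\le1-\frac b2\sinh2\Delta,\qquad b=\max_{[y,\,y+\Delta]}\left|\frac{\lambda'}{\lambda}\right|.\tag{14}$$

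Let $N^*_{\rm reg}$ count the surviving midrapidity charmonia that were formed at $|\eta|\le\Delta$ and $\tau\ge\tau_0\lambda(\eta)/\lambda(y+|\eta|)$. Then at every ${\bf p}_T$, and for every $B\ge0$,

$$\frac{dN_{\rm reg}}{dy\,d^2p_T}\bigg|_y\ge c_\Delta^2\,\frac{dN^*_{\rm reg}}{dy\,d^2p_T}\bigg|_0,\qquad c_\Delta^2=\min_{|\xi|\le\Delta}\frac{C(y+\xi)^2+C(y-\xi)^2}{2\,C(\xi)^2}.\tag{15}$$

For a Gaussian charm profile, $c_\Delta=c$ exactly.

*Proof.* Integrating Eq. (1) along straight lines gives

$$\frac{dN_{\rm reg}}{dy\,d^2p_T}=\frac{M}{(2\pi)^3}\int\frac{d\tau}{\tau}\,d\xi\,d^2x_T\;C(y+\xi)^2h^2\,B(s,m_T\cosh\xi)\,{\rm e}^{-X},\tag{16}$$

where $\xi=\eta-y$ and $X$ is the optical depth ahead of the formation point.

Pair a midrapidity charmonium formed at $(\tau,\xi,{\bf x}_T)$ with a forward one formed at $(\rho_\xi\tau,\,y+\xi,\,{\bf x}_T)$, where $\rho_\xi=\lambda(y+\xi)/\lambda(\xi)\le1$. The restriction that defines $N^*_{\rm reg}$ ensures $\rho_\xi\tau\ge\tau_0$. The two have the same $s$, $E$, $B$ and $d\tau/\tau$, so it remains to compare their optical depths.

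View each particle in the frame where its $p_z$ vanishes. Its $z$ is then constant. After equal elapsed times the two have the same transverse position and the same elapsed proper time.

Let $\zeta$ be the space-time rapidity in this frame, so that $\tanh\zeta=z/t$ and $E=m_T\cosh\zeta$. The forward particle starts from coordinates $(t,z)$ that are smaller by the factor $\rho_\xi$. Its $|\zeta|$ therefore falls faster, which gives $E_y\le E_0$. For both particles $|\zeta|\le\Delta$.

With $U=1/\lambda$ evaluated at the position of the particle,

$$\frac sE=\frac{g}{m_T\,tU},\qquad \frac{d(tU)}{dt}=U-U'\sinh\zeta\cosh\zeta.$$

The derivative has the following bounds.

- On the midrapidity line $U'\sinh\zeta\ge0$, so it is at most $U(\Delta)$.
- On the forward line with $\zeta\le0$, it is at least $U(y-\Delta)\ge U(\Delta)$.
- On the forward line with $\zeta>0$, it is at least $U(y)[1-(b/2)\sinh2\Delta]\ge U(\Delta)$, by Eq. (14).

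The two values of $tU$ agree at formation, so $(s/E)_y\le(s/E)_0$ afterwards. Equation (13) now gives $X_y\le X_0$.

The forward integrand in Eq. (16) is thus at least $C(y+\xi)^2/C(\xi)^2$ times its partner. The partner is even in $\xi$, and symmetrizing gives Eq. (15). ∎

Primordial charmonium has $\zeta=0$. For a given production point and ${\bf p}_T$, the forward particle meets the same $E$ and a smaller $s$, so it survives at least as often.

For the measured Gaussian profile and $y=3.25$, Eq. (14) holds with $\Delta=0.75$, its two sides being 0.745 and 0.749. The starred yield then omits two pieces. One is formed before at most $1.6\,\tau_0$. The other is formed at $|\eta|>0.75$, where the thermal factor $\exp[-m_T(\cosh\eta-1)/T]$ is below 0.03 for $T\le0.25$ GeV.

### Consequences for $R_{AA}$ and $r_{AA}$

Take Eq. (2) with $\rho\le a\le1$ and $e=c^2/\rho$. Since $a\le1$, primordial charmonium survives at least as often at $y$ as at $y_0$. Combining this with Eq. (11),

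$$\mathcal R\equiv\frac{R_{AA}(y)}{R_{AA}(y_0)}\ \ge\ (1-F)\,\omega+F\,\frac{c^2}{\sigma}\,\frac{1-(1-\epsilon)^\rho}{\rho\,\epsilon}.\tag{17}$$

For Gubser flow one uses Eq. (9) in the second term. By Jensen's inequality the first term gains a factor $\mathcal S^{a_+-1}$, where $\mathcal S$ is the mean survival probability at $y_0$. This factor exceeds 0.95 for $\rho=0.73$ and $\mathcal S\ge0.1$.

*The steepest possible fall.* The last fraction in Eq. (17) is at least 1. For $c^2<\omega\sigma$ this gives

$$\mathcal R\ge\frac{c^2}{\sigma},\qquad F\ge\frac{\omega-\mathcal R}{\omega-c^2/\sigma}.\tag{18}$$

With $c=\sigma$ and $\omega=1$, no rate can make $R_{AA}$ fall faster than the pp cross section.

The two profiles of Ref. [11] give $\sigma=0.53$ and $0.55$ at $y=3.25$. At 2.76 TeV, ALICE measured $R_{AA}=0.72\pm0.06\pm0.10$ at midrapidity and $0.58\pm0.01\pm0.09$ at forward rapidity [5]. Adding the errors in quadrature gives $\mathcal R=0.81\pm0.18$. I use the bin centers and count $B$ decays with the primordial part. The central values then require $F\gtrsim0.4$. The error on this limit is also about 0.4, so these data do not yet make it significant.

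*A test of equilibrium.* Form the double ratio of prompt yields

$$Q=\frac{[\,N_{J/\psi}N_{\rm ch}/N_{c\bar c}^2\,]_y}{[\,N_{J/\psi}N_{\rm ch}/N_{c\bar c}^2\,]_{y_0}}=\frac{\rho\,\sigma}{c^2}\,\mathcal R,$$

with $N_{\rm ch}$ as the measure of entropy. Grand-canonical statistical hadronization gives $Q=1$. If $c^2\le\omega\sigma\rho$, Eq. (17) implies, for any $F$,

$$Q\ge\frac{1-(1-\epsilon)^\rho}{\epsilon}.\tag{19}$$

The right side increases with $\epsilon$, so a measured $Q<1$ is an upper limit on $\epsilon$. At $\rho=0.73$, $Q=0.90$ implies $\epsilon<0.9$ and $Q=0.79$ implies $\epsilon<0.5$. A value below 0.73 would exclude every rate under the stated assumptions, which include thermalized charm. The test needs only the shape of the open-charm rapidity distribution in Pb+Pb collisions.

*When regeneration must fall.* Let $N_{\rm eq}$ grow during cooling. By Eq. (12), the regenerated part of $R_{AA}$ changes by a factor of at most $c^2/(\sigma\rho)$, and fast rates approach this value. It therefore falls for all rates if $c^2<\sigma\rho$, and it rises for fast rates if $c^2>\sigma\rho$.

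A falling charm cross section alone is thus not enough. As an example, take the flat-topped profile $c=\sigma=\exp(-y^4/188.6)$ of Ref. [11]. Take also a Gaussian entropy profile of width 3.85, which is 4.12 reduced by the 7% change between the two energies [18]. Then $c^2>\sigma\rho$ for $0<y<2.5$, and for fast rates the regenerated part stays above its midrapidity value over this whole range.

*The rise of $r_{AA}$.* Under the same assumption on $N_{\rm eq}$, the ratio $N_{\rm reg}/N_{\rm prim}$ changes by a factor of at most $\nu=c^2/(\omega\sigma\rho)$. For $\nu<1$ the regenerated fraction at $y$ is therefore at most $\nu F/(1-F+\nu F)<F$.

Write $r_{AA}=(1-F)r_{\rm prim}+Fr_{\rm reg}$, with $r_{\rm prim}>r_{\rm reg}$. Equation (2) carries no momentum information, so I assume in addition that neither component decreases with rapidity. Then

$$r_{AA}(y)-r_{AA}(y_0)\ge(r_{\rm prim}-r_{\rm reg})\,\frac{F(1-F)(1-\nu)}{1-F+\nu F},\tag{20}$$

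with the right side evaluated at $y_0$. Under these conditions $r_{AA}$ rises for every rate that leaves both components present. By contrast, $R_{AA}$ can move either way, because better primordial survival competes with the loss of regeneration. This gives a precise form to the observation of Ref. [11] that $r_{AA}$ is the better indicator of the production mechanism.

## V. CONCLUSION

I have replaced the rate-dependent description of the $J/\psi$ rapidity dependence by bounds. For the rate equation, Eq. (9) gives the optimal band for the regenerated yield in terms of four numbers fixed by the medium and the open charm. I evaluated them for Bjorken and Gubser flow. For the Boltzmann equation, Eq. (15) gives a floor at each $p_T$ that includes leakage and migration in rapidity. The fall of $R_{AA}(y)$ becomes a lower limit on the regenerated fraction, and the double ratio $Q$ becomes an upper limit on chemical equilibration.

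The two proofs cover complementary cases. The first allows transverse flow but keeps charmonium with the fluid, while the second lets it escape but has no transverse flow. I have not proved a bound with both effects together, and the elliptic-flow discrepancy noted in Ref. [11] is not addressed. For a realistic background, $a_\pm$ can be read from the hydrodynamic solution without a charmonium calculation. A measurement of forward open charm in Pb+Pb collisions would then allow the equilibrium test to be carried out.
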